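\documentclass[12pt]{iopart}
\usepackage{bm}

\begin{document}

\title[Head-on recoil beyond slow motion]
{Recoil from head-on collisions of spinning black holes beyond the slow-motion approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analytic recoil force of Nakano et al.\ for a head-on collision of spinning black holes assumes slow motion and a weak field. We go beyond it in two regimes. At leading order in $G$, we obtain the transverse force in closed form for all velocities and mass ratios. For an ultrarelativistic spinning particle captured by a Kerr black hole, we express the waveform, including merger and ringdown, through the reflection amplitudes of the hole. The solution holds through second order in the offset from a principal null ray, and it gives the final kick at linear order in both spins. In this limit the interference of even and odd parity modes, which produces the whole transverse force at low velocity, contributes exactly zero to the final kick.
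\end{abstract}

\pacs{04.25.Nx, 04.70.Bw, 04.30.Db}
\maketitle

\section{Introduction}

Numerical relativity has shown that spins can give the remnant of a black-hole merger a recoil of thousands of kilometres per second~\cite{super}. The simplest example of a spin kick is a head-on collision with spins perpendicular to the line of fall~\cite{Choi}. Recent equal-mass simulations at high energy find that most of this kick is taken back during the ringdown, the peak velocity being about 7.4 times the final one~\cite{anti}.

Nakano, Campanelli, Lousto and Zlochower~\cite{NCLZ} treated this configuration by adding spin perturbatively to the Regge-Wheeler-Zerilli formalism. For masses $\mu$ and $M$ at separation $d$ along the $z$-axis, with spins $\mu a_1$ and $Ma_2$ along the $x$-axis, they found
\begin{equation}
\dot P_y=\frac{16}{15}\,\mu^2M^2\,\frac{\dot d^{\,2}}{d^5}\,(a_1-a_2)\,,
\label{old}
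\end{equation}
in agreement with Kidder~\cite{Kidder}. The force comes from the interference of the even and odd parity quadrupoles. Post-Newtonian calculations have since reached higher orders~\cite{RBK}, including radial fall at 3.5PN order without spin~\cite{DB} and at 2PN order with quadratic spin terms~\cite{BD}. As stressed in~\cite{BD}, they stop before the strong-field region, where analytic results have been lacking.

Two other lines of work are close to ours. The $O(G^2)$ scattering waveform is known through fourth order in spin~\cite{JMPS,DNG,AHHH}, and its early-time tails follow from soft theorems~\cite{soft}. In the strong field, Cardoso and Lemos found that the source simplifies for an ultrarelativistic particle, and integrated the wave equation numerically~\cite{CL}. Ringdown spectra have also been modelled with greybody factors~\cite{grey}.

Here we first extend (\ref{old}) to all orders in the velocity, with the result (\ref{Py}). We then solve the strong-field problem for a fast spinning particle. The waveform is (\ref{main}), the cancellation of the even-odd channel is (\ref{cancel}), and the kick that survives is (\ref{kick}).

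\section{Formulation}

\subsection{Configuration and linear momentum flux}

We use $G=c=1$, the signature $(-+++)$ and the covariant spin supplementary condition. Body 1 has mass $\mu$ and arrives from $z>0$. Body 2 has mass $M$. With $h=h_+-ih_\times$, the linear momentum of the system changes at the rate
\begin{equation}
\dot P_i=-\frac{1}{16\pi}\oint d\Omega\,n_i\,r^2|\dot h|^2\,,
\label{flux}
\end{equation}
where $\bm n$ is the direction of the observer and the dot refers to the retarded time $u$.

\subsection{Weak-field waveform at zero impact parameter}

Let the bodies have initial velocities $v_1<v_2$ along $z$, four-velocities $U_i$ and relative Lorentz factor $\gamma$. We write
\begin{equation}
V=\sqrt{\gamma^2-1}\,,\qquad w_i=\frac{1-v_i\cos\theta}{\sqrt{1-v_i^2}}\,.
\end{equation}
For impact parameter $\bm b$, the $O(G^2)$ waveform is~\cite{DNG}
\begin{equation}
rh\propto\frac{\mu M}{V}\int\frac{d\omega}{2\pi}\,e^{-i\omega u}
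\int\frac{d^2q}{(2\pi)^2}\,e^{i\bm q\cdot\bm b}\,{\cal M}\,.
\label{tree}
\end{equation}
The omitted factor is a pure number. Body $i$ supplies a momentum $q_i$, with $q_i\cdot U_i=0$ and $q_1+q_2=k=\omega(1,\bm n)$, and $\bm q$ is the $xy$ part of $q_2$. At each order in spin, the amplitude ${\cal M}$ is a polynomial in $\bm q$ divided by powers of $k\cdot U_i$ and by $q_1^2q_2^2$, where
\begin{equation}
q_2^2=\bm q^2+\omega^2w_1^2/V^2\,,\qquad
q_1^2=(\bm q-\omega\bm n_\perp)^2+\omega^2w_2^2/V^2\,.
\end{equation}
We need the limit $\bm b\to0$ for $u<0$, with the origin at the point where the unperturbed worldlines meet.

A Feynman parameter and a shift of $\bm q$ turn the denominator into $(\bm q^2+\omega^2\delta^2)^2$ with $\delta>0$. Each term of (\ref{tree}) is then a three-dimensional Fourier transform that is smooth for $u\neq0$. We may therefore set $\bm b=0$ and average over the direction of $\bm q$. The average consists of a polynomial, a simple pole and a double pole in $\bm q^2$. The polynomial is a contact term. The double pole gives derivatives of $|u|$, which are polynomials for $u<0$. The factor $(\bm q^2+\omega^2\delta^2)^{-1}$ transforms into $1/(4\pi|u|)$ for every $\delta$. Since $\dot h\to0$ as $u\to-\infty$, we have, up to an irrelevant constant,
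\begin{equation}
rh\propto\frac{\mu M}{V}\,C(i\partial_u)\,\frac{1}{|u|}\qquad(u<0)\,.
\label{Cdef}
\end{equation}
Here $C(\omega)$ is the coefficient of $1/\bm q^2$ in the averaged ${\cal M}$ at large $\bm q$. It scales as $\omega^n$ at order $n$ in spin.

Treating $q_\pm=q_x\pm iq_y$ as independent variables, we can write $C=(2\pi i)^{-2}\oint\!\oint dq_+dq_-\,{\cal M}$ over two large circles. This form is invariant under the shift made above. The $q_-$ integral picks up the poles $q_2^2=0$ and $q_1^2=0$. The $q_+$ integral then picks the constant term of each residue at infinity. Thus $C=C_1+C_2$, where $C_1$ comes from $q_2^2=0$ and $C_2$ follows by exchanging the bodies.

The residue at $q_2^2=0$ is the product of the three-point and Compton amplitudes of Kerr black holes. In their exponential form, valid through fourth order in spin~\cite{DNG,BGKV}, it is proportional to
\begin{eqnarray}
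\sum_\pm\frac{(U_1\cdot F\cdot G^\pm\cdot U_1)^2}{(k\cdot q_2)(k\cdot U_1)^2}\,e^{\alpha_\pm}\,;
\nonumber\\
\fl
\alpha_+=k\cdot a_1-q_2\cdot(a_1+a_2)\,,\qquad
\alpha_-=k\cdot a_1+q_2\cdot(a_1+a_2)-2\varpi\cdot a_1\,.
\end{eqnarray}
Here $F=k\wedge\varepsilon$, with $\varepsilon$ the null polarization, and $\varpi=(k\cdot U_1)F\cdot q_2/(U_1\cdot F\cdot q_2)$. The tensors $G^+$ and $G^-$ are the parts of $q_2\wedge U_2$ with the same duality as $F$ and the opposite one.

Now rotate about $z$ and boost along it so that $k=\kappa(1,1,0,0)$ and $\varepsilon=(0,0,i,1)$, where $\kappa=\omega\sin\theta$. The bodies then have rapidities $\chi_i$ with $c_i\equiv\cosh\chi_i=w_i/\sin\theta$. Put $\chi=\chi_1-\chi_2$, $s=\sinh\chi=-V$ and $\xi=-\kappa c_1/s$. The pole is parametrized by
\begin{equation}
q_2=\xi\left(\sinh\chi_2,\ \sinh(2\tau-\chi_2),\ -i\cosh(2\tau-\chi_2),\ \cosh\chi_2\right)\,,
\end{equation}
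so that $q_+\propto e^{2\tau}$. Direct substitution gives
\begin{eqnarray}
\fl
U_1\cdot F\cdot G^+\cdot U_1=\kappa\xi\cosh^2\tau\,,\qquad
U_1\cdot F\cdot G^-\cdot U_1=\kappa\xi\cosh^2(\tau+\chi)\,,
\nonumber\\
\fl
k\cdot q_2=2\kappa\xi\cosh\tau\,\sinh(\tau-\chi_2)\,,\qquad
\varpi=c_1\frac{k\cosh(\tau-\chi_2)-\kappa\varepsilon\sinh(\tau-\chi_2)}{\cosh(\tau+\chi)}\,.
\end{eqnarray}
Let CT denote the constant term of an expansion in $e^{-2\tau}$. Absorbing a sign into the normalization, we obtain
\begin{equation}
\fl
C_1=\frac{1}{2sc_1c_2}\,{\rm CT}\left\{\left[\coth(\tau-\chi_2)-\tanh\tau\right]
\left[e^{\alpha_+}\cosh^4\tau+e^{\alpha_-}\cosh^4(\tau+\chi)\right]\right\}\,.
\label{C1}
\end{equation}

\subsection{Strong-field waveform}

For $\mu\ll M$ we use the Teukolsky equation~\cite{Teuk,ST} in Boyer-Lindquist coordinates, with Kerr parameter $|a|<M$. Let $\Delta=r^2-2Mr+a^2$ and $\zeta=r-ia\cos\theta$, and let $r_*$ be the tortoise coordinate. Let $S(\theta)$ be the real spheroidal harmonic of spin weight $-2$, normalized by $2\pi\int S^2\sin\theta\,d\theta=1$. Let $R(r)$ be the homogeneous radial solution that is ingoing at the horizon. It behaves there as $\Delta^2$ times a phase, while at infinity
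\begin{equation}
R\to B^{\rm ref}r^3e^{i\omega r_*}+B^{\rm inc}r^{-1}e^{-i\omega r_*}\,.
\end{equation}
We define the reflection amplitude
\begin{equation}
{\cal R}_{\ell m}(\omega)=\frac{B^{\rm ref}}{16\,\omega^4B^{\rm inc}}\,.
\end{equation}

Consider a geodesic with momentum $p^\mu$, energy $E$, axial angular momentum $L$ and Mino time $\lambda$, so that $dx^\mu/d\lambda=|\zeta|^2p^\mu$. With $\Pi=E(r^2+a^2)-aL$, we introduce
\begin{eqnarray}
X=\frac{\Pi+dr/d\lambda}{\Delta}\,,\qquad
Y=\frac{d\theta}{d\lambda}+i\left(aE\sin\theta-\frac{L}{\sin\theta}\right)\,,
\nonumber\\
\fl
{\cal J}=\partial_r-i\,\frac{(r^2+a^2)\omega-am}{\Delta}\,,\qquad
{\cal L}_j=\partial_\theta-\frac{m}{\sin\theta}+a\omega\sin\theta+j\cot\theta\,.
\end{eqnarray}
After integration by parts, the standard point-particle solution~\cite{ST,DH} reads
\begin{eqnarray}
\fl
rh=\sum_{\ell m}\int d\omega\,e^{-i\omega u+im\phi}\,S(\theta)\,\frac{I}{2i\omega^3B^{\rm inc}}\,;
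\nonumber\\
\fl
I=\int d\lambda\,e^{i\omega t-im\phi}\,\frac{\zeta}{\bar\zeta}\,
\biggl\{X^2\Bigl[{\cal L}_1{\cal L}_2-\frac{2\zeta_{,\theta}}{\zeta}{\cal L}_2\Bigr]
+Y^2\Bigl[{\cal J}^2-\frac2\zeta{\cal J}\Bigr]
\nonumber\\
-2XY\Bigl[{\cal L}_2{\cal J}-\Bigl(\frac1\zeta+\frac1{\bar\zeta}\Bigr){\cal L}_2
+\zeta_{,\theta}\Bigl(\frac1{\bar\zeta}-\frac1\zeta\Bigr){\cal J}\Bigr]\biggr\}RS\,.
\label{I}
\end{eqnarray}
These Fourier integrals are understood as Abel limits, which is the usual rule of discarding oscillating surface terms. We exclude the isolated frequencies $\omega=0$ and $\omega=m\Omega_H$, where $\Omega_H$ is the angular velocity of the horizon.

\section{Evolution of the linear momentum}

\subsection{Recoil force at arbitrary velocity}

Without spin, $h_\times=0$. At linear order in spin, only $h_+$ therefore enters (\ref{flux}). Reflection in the plane of $\hat{\bm z}$ and $\bm n$ shows that $h_+$ depends only on the components $a_{i\phi}$ normal to that plane. For these components $k\cdot a_i=0$, and (\ref{C1}) becomes
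\begin{eqnarray}
\fl
C_1=\frac{1}{2sc_1c_2}\,{\rm CT}\left\{[\coth(\tau-\chi_2)-\tanh\tau][\cosh^4(\tau+\chi)+\cosh^4\tau]\right\}
\nonumber\\
\fl\qquad
+\frac{i\kappa(a_{1\phi}+a_{2\phi})}{2s^2}\,{\rm CT}\left\{[\coth(\tau-\chi_2)+\tanh\tau][\cosh^4(\tau+\chi)-\cosh^4\tau]\right\}
\nonumber\\
\fl\qquad
+\frac{i\kappa a_{1\phi}}{s}\,{\rm CT}\,\frac{\cosh^3(\tau+\chi)}{\cosh\tau}\,.
\end{eqnarray}
With $f_\pm(\chi)=(3\pm4e^{2\chi}+e^{4\chi})/8$, the constant terms are
\begin{eqnarray}
\fl
{\rm CT}[\cosh^4(\tau+\chi)\coth(\tau-\chi_2)]=f_+(\chi_1)\,,\qquad
{\rm CT}[\cosh^4\tau\,\coth(\tau-\chi_2)]=f_+(\chi_2)\,,
\nonumber\\
\fl
{\rm CT}[\cosh^4(\tau+\chi)\tanh\tau]=f_-(\chi)\,,\qquad
{\rm CT}[\cosh^3(\tau+\chi)/\cosh\tau]=-f_-(\chi)/s\,,
\end{eqnarray}
and $f_-(0)=0$. Exchanging the bodies reverses $\chi$ and $s$, so all the $f_+$ terms cancel in $C_1+C_2$. Using $f_-(\chi)-f_-(-\chi)=s\gamma(2\gamma^2-3)$, we find
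\begin{equation}
C=\frac{\gamma(3-2\gamma^2)}{2}\left[\frac1{c_1c_2}+\frac{i\kappa(a_{1\phi}-a_{2\phi})}{s}\right]\,.
\label{Cfinal}
\end{equation}

For spins along $x$ we have $a_{i\phi}=-a_i\sin\phi$. The numerical factor in (\ref{Cdef}) is fixed by the quadrupole formula, which gives $rh_+=2\mu M\sin^2\theta/(V|u|)$ for $V\to0$ without spin. Hence
\begin{equation}
\fl
rh_+=h_0\left[\frac{\sin^2\theta}{w_1w_2\,|u|}-\frac{(a_1-a_2)\,n_y}{V\,u^2}\right]\,,\qquad
h_0=\frac{2\mu M\gamma(3-2\gamma^2)}{V}\,.
\label{early}
\end{equation}
These two terms are the head-on case of the tails studied in~\cite{soft}. Inserting them in (\ref{flux}), with $x=\cos\theta$, gives
\begin{equation}
\fl
\dot P_y=\frac{h_0^2\,(a_1-a_2)}{4V|u|^5}\int_{-1}^1\frac{(1-x^2)^2}{w_1w_2}\,dx\,,\qquad
\dot P_z=-\frac{h_0^2}{8u^4}\int_{-1}^1\frac{x(1-x^2)^2}{w_1^2w_2^2}\,dx\,,
\end{equation}
and $\dot P_x=0$. Since $V/(w_1w_2)=v_2/(1-v_2x)-v_1/(1-v_1x)$, the transverse force at $O(G^3)$ is
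\begin{eqnarray}
\dot P_y=\frac{\mu^2M^2(a_1-a_2)}{|u|^5}\,
\frac{\gamma^2(2\gamma^2-3)^2}{(\gamma^2-1)^2}\left[\Phi(v_2)-\Phi(v_1)\right]\,;
\label{Py}\\
\fl
\Phi(v)=\frac{2(1-v^2)^2}{v^4}\,{\rm artanh}\,v-\frac2{v^3}+\frac{10}{3v}
=\sum_{j\geq0}\frac{16\,v^{2j+1}}{(2j+1)(2j+3)(2j+5)}\,.
\nonumber
\end{eqnarray}

This holds for any masses and velocities. A rotation by $\pi$ about $z$ shows that $\dot P_y$ is odd in the spins, so the next spin correction is cubic. For arbitrary spin directions, the linear term follows by replacing $(a_1-a_2)\hat{\bm y}$ with $\hat{\bm z}\times(\bm a_1-\bm a_2)$.

The dependence on $a_1-a_2$ alone thus persists to all orders in the velocity. Because $\Phi$ is increasing, the force never reverses direction as the velocity grows. It vanishes at the relative speed $1/\sqrt3$. For a small relative speed $v$ we have $d=v|u|$, and (\ref{Py}) reduces to (\ref{old}). In the rest frame of $M$ we also recover $\dot P_z=-16\mu^2M^2\dot d^{\,3}/(105d^4)$, the $O(G^3)$ part of the longitudinal force of~\cite{NCLZ}.

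\subsection{Fast particle falling into a Kerr black hole}\label{fast}

We turn to the strong field. Let a spinless particle arrive with speed $v$ from the direction $\bm n_0=(\theta_0,\phi_0)$, with $0<\theta_0<\pi$. Its incoming asymptote is displaced from the radial line by a transverse vector $\bm b$. We fix $E$, $\bm n_0$ and $\bm b$, and let $\eta=1/v-1\to0$, so that $\mu\to0$. We assume that the limiting null geodesic plunges without a radial turning point. Its offset from the ingoing principal null ray is measured by
\begin{equation}
\beta=a\sin\theta_0-b_\phi-ib_\theta\,.
\end{equation}

With the Carter constant ${\cal K}=|Y|^2+\mu^2a^2\cos^2\theta$, the geodesic equations give
\begin{eqnarray}
\fl
\Bigl(\frac{dr}{d\lambda}\Bigr)^2=\Pi^2-\Delta(\mu^2r^2+{\cal K})\,,\qquad
X=\frac{\mu^2r^2+{\cal K}}{\Pi-dr/d\lambda}\,,
\nonumber\\
\fl
\frac{d(t+r_*)}{d\lambda}=(r^2+a^2)X+a(L-aE\sin^2\theta)\,.
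\end{eqnarray}
Expanding in $1/r$ and $\eta$, with a suitable origin of time, we obtain
\begin{eqnarray}
\fl
X=\eta E+O(\eta^2)+O(\eta/r)+O(r^{-2})\,,\qquad
Y=iE\beta+O(\eta)+O(1/r)\,,
\nonumber\\
\fl
t+r_*=-\eta r+O(\eta^2)\ln r+O(1/r)\,.
\end{eqnarray}
The limit cannot be taken under the integral in (\ref{I}), because the region $r\sim1/(\eta\omega)$ contributes a finite amount.

The $B^{\rm inc}$ part of $R$ gives an integrand that is uniformly $O(r^{-3})$ when $r$ is the integration variable. In the $B^{\rm ref}$ part we have ${\cal J}R\simeq3R/r$, and the leading terms of $({\cal J}^2-2{\cal J}/\zeta)R$ cancel. With $|d\lambda|\simeq dr/(Er^2)$, the integrand is
\begin{equation}
\fl
EB^{\rm ref}e^{-im\phi_0}\,r^{iO(\eta^2)}e^{-i\omega\eta r}
\left[\eta^2r\,{\cal L}_1{\cal L}_2S-2i\eta\beta\,{\cal L}_2S+O(\eta^2)+O(\eta/r)\right]+O(r^{-2})\,.
\end{equation}
Here and below the angular functions are evaluated at $\theta_0$. We use the Abel integrals
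\begin{equation}
\int_0^\infty\eta\,e^{-i\omega\eta r}dr=\frac1{i\omega}\,,\qquad
\int_0^\infty\eta^2r\,e^{-i\omega\eta r}dr=-\frac1{\omega^2}\,.
\label{Abel}
\end{equation}
The two error terms in the bracket integrate to $O(\eta\ln\eta)$, and the factor $r^{iO(\eta^2)}$ does not affect the limit. The integrand is bounded at the horizon, so dominated convergence applies to what remains. Therefore
\begin{equation}
\lim_{\eta\to0}I=-\frac{EB^{\rm ref}e^{-im\phi_0}}{\omega^2}
\left[{\cal L}_1{\cal L}_2S+2\omega\beta\,{\cal L}_2S\right]+I_{\rm null}\,,
\label{split}
\end{equation}
where $I_{\rm null}$ is the absolutely convergent integral (\ref{I}) along the null geodesic. This holds for any plunging $\beta$. The estimates are unchanged by differentiation with respect to $\bm b$.

On the null geodesic $|Y|=E|\beta|$ and $X=O(|\beta|^2)$. Through second order in $\beta$, only the $Y^2$ term contributes, and it can be evaluated on the principal ray. On that ray $\theta=\theta_0$, $L=aE\sin^2\theta_0$ and $dr/d\lambda=-E\zeta\bar\zeta$. Moreover, $d(e^{i\omega t-im\phi}f)/dr=e^{i\omega t-im\phi}{\cal J}f$ for any $f(r)$. The angular equation of motion,
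\begin{equation}
\frac{dY}{d\lambda}=i\cos\theta\left(aE+\frac{L}{\sin^2\theta}\right)Y\,,
\end{equation}
then integrates to $Y=iE\beta\,\bar\zeta/\zeta+O(|\beta|^2)$. With this phase the integrand is a total derivative:
\begin{equation}
\fl
I_{\rm null}=-E\beta^2S\int_{r_+}^\infty dr\,\frac{d}{dr}\left[e^{i\omega t-im\phi}\,\frac{{\cal J}R}{\zeta^2}\right]+O(|\beta|^3)
=-3E\beta^2B^{\rm ref}e^{-im\phi_0}S+O(|\beta|^3)\,.
\end{equation}
The horizon $r=r_+$ gives no boundary term, since ${\cal J}R=O(\Delta)$ there.

Combining these results, we have
\begin{eqnarray}
\fl
rh=8iE\int\frac{d\omega}{\omega}\,e^{-i\omega u}\,\Psi(\omega,\bm n)\,;
\nonumber\\
\fl
\Psi=\sum_{\ell m}{\cal R}_{\ell m}\,S(\theta)\,e^{im(\phi-\phi_0)}
\left[{\cal L}_1{\cal L}_2S+2\omega\beta\,{\cal L}_2S+3\omega^2\beta^2S\right]_{\theta_0}+O(|\beta|^3)\,.
\label{main}
\end{eqnarray}
The error estimate applies to each mode. No expansion in $M\omega$, $M/r$ or $a/M$ has been made.

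\subsection{Spin of the particle}

We now give the particle a spin $\mu\bm a_1$ perpendicular to $\bm n_0$, and work to first order in $a_1$. In flat space, a fast body with transverse spin is known to act like a displaced spinless one (see~\cite{ACT}). We show that this remains true for the whole plunge.

Let $\sigma$ be the affine parameter with $p^\mu=dx^\mu/d\sigma$. Equation (\ref{I}) has the form $I=\int d\sigma\,H_{\mu\nu}p^\mu p^\nu$. The tensor $H$ is a combination of $NN$, $N\bar m$ and $\bar m\bar m$, where $\bar m$ is the Kinnersley tetrad vector and $N$ is the ingoing principal null covector, scaled so that $N\to d(t+r_*)$ at infinity. For a general conserved source, $I$ is the spacetime integral of $H_{\mu\nu}T^{\mu\nu}$.

The spin tensor can be written as
\begin{equation}
{\sf S}^{\mu\nu}=a_1\left[e^\mu(p^\nu-K^\nu)-(p^\mu-K^\mu)e^\nu\right]\,.
\end{equation}
The vectors $e$ and $K$ are parallel transported. At infinity $a_1\bm e=\bm a_1\times\bm n_0$ and $K=E(1-v)(1,\bm n_0)$, so that $K=O(\eta)$.

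The spin force $-\frac12R^\mu{}_{\nu\rho\sigma}p^\nu{\sf S}^{\rho\sigma}$ displaces the worldline by a vector $z^\mu$ that vanishes at infinity. The combination $Z=z+a_1e$ satisfies
\begin{equation}
\frac{D^2Z^\mu}{d\sigma^2}+R^\mu{}_{\nu\rho\sigma}p^\nu Z^\rho p^\sigma
=a_1R^\mu{}_{\nu\rho\sigma}p^\nu e^\rho K^\sigma\,.
\end{equation}
Hence $Z$ is the Jacobi field of the variation $\bm b\to\bm b+a_1\bm e$, plus a term that is $O(\eta/r)$.

The pole-dipole stress tensor adds $\int d\sigma\,{\sf S}^{\rho\mu}p^\nu\nabla_\rho H_{\mu\nu}$ to $I$. We combine this with the effect of $z$, and drop the total derivative of $e^\mu p^\nu H_{\mu\nu}$, whose end-point values oscillate. The change in $I$ is then
\begin{equation}
\fl
\delta I=\int d\sigma\left[Z^\rho p^\mu p^\nu\nabla_\rho H_{\mu\nu}+2\frac{DZ^\mu}{d\sigma}p^\nu H_{\mu\nu}\right]
-a_1\int d\sigma\,(e^\rho K^\mu-K^\rho e^\mu)\,p^\nu\nabla_\rho H_{\mu\nu}\,.
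\label{dI}
\end{equation}
The Jacobi field contributes $a_1\bm e\cdot\partial I/\partial\bm b$. Every other term carries a factor of $\eta$, and can survive only through the region $r\sim1/\eta$. We count $\eta$ as $1/r$ there. As in Subsection~\ref{fast}, terms of order $r^{-2}$ in this counting vanish in the limit.

At large $r$, the $B^{\rm ref}$ part of $H$ is
\begin{equation}
H_{\mu\nu}=r\,e^{i\omega(t+r_*)}\left[A\,N_\mu N_\nu+B\,(N_\mu\bar m_\nu+\bar m_\mu N_\nu)\right]+O(1)\,,
\end{equation}
where $A$ and $B$ depend on the angles. The $B^{\rm inc}$ part is $O(1/r)$ and does not contribute. The quantities $K$, $p\cdot N\simeq\eta E$, $p\cdot\bar m$ and $e\cdot N$ are all of order $1/r$. The $O(\eta/r)$ part of $Z$ is therefore negligible.

In the last integral of (\ref{dI}), only two terms are of order $1/r$. In one, $e\cdot\nabla$ acts on $\bar m_\nu$, with $p^\nu e^\rho\nabla_\rho\bar m_\nu\simeq E(e\cdot\bar m)/r$. In the other, $K\cdot\nabla$ acts on the phase. Together they give
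\begin{equation}
EB\,(K\cdot N)(e\cdot\bar m)\,(1-i\omega\eta r)\,e^{-i\omega\eta r}\,,
\end{equation}
whose integral vanishes by (\ref{Abel}).

Thus the spin acts exactly as the offset $\bm a_1\times\bm n_0$. Writing $M\bm a_2$ for the spin of the hole, (\ref{main}) holds to first order in $a_1$ with
\begin{equation}
\beta=(\bm a_1-\bm a_2-i\bm b)\cdot(\bm e_\theta-i\bm e_\phi)\,,
\label{beta}
\end{equation}
where the unit vectors are those at $\bm n_0$. For a head-on collision, $\bm b=0$, this determines the waveform through orders $a_2^2$ and $a_1a_2$.

\subsection{Even and odd parity perturbations}

We return to the configuration of (\ref{old}) and expand (\ref{main}) to first order in the spins. We set $\theta_0=\pi/2$ and take $(\bm e_\theta,\bm e_\phi,\bm n_0)$ as the $(x,y,z)$ axes, so that $a_2=-a$ and $\beta=a_1-a_2$. Define
\begin{equation}
\fl
\Lambda_\ell=\ell(\ell+1)\,,\qquad D_\ell=\Lambda_\ell(\Lambda_\ell-2)\,,\qquad
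g_\ell=\sqrt{\frac{2\ell+1}{4\pi D_\ell}}\,,\qquad
D_\ell{\cal R}_{\ell m}=\rho_\ell+am\,\rho'_\ell+O(a^2)\,.
\end{equation}
The last expansion holds because the radial equation depends on $a$ only through $am$ at first order. In terms of the Regge-Wheeler reflection amplitude $A^{\rm out}/A^{\rm in}$, one has~\cite{ST}
\begin{equation}
\rho_\ell=\frac{A^{\rm out}/A^{\rm in}}{1-12iM\omega/D_\ell}\,.
\end{equation}
In particular $|\rho_\ell|\leq1$ and $\rho_\ell(0)=(-1)^{\ell+1}$. Under $\omega\to-\omega$, we have $\rho_\ell\to\bar\rho_\ell$ and $\rho_\ell'\to-\bar\rho'_\ell$.

Let $|\ell0\rangle$ be the harmonic ${}_{-2}Y_{\ell0}$ about the line of fall. With the angular momentum operators $J_i$, put $|\ell x\rangle=J_x|\ell0\rangle$ and $|\ell y\rangle=J_y|\ell0\rangle$. These two states are orthogonal and have squared norm $\Lambda_\ell/2$. The Clebsch-Gordan series gives
\begin{eqnarray}
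n_x|\ell0\rangle=-ib_\ell|\ell+1,y\rangle+ib_{\ell-1}|\ell-1,y\rangle+(2/\Lambda_\ell)|\ell x\rangle\,,
\nonumber\\
n_y|\ell0\rangle=ib_\ell|\ell+1,x\rangle-ib_{\ell-1}|\ell-1,x\rangle+(2/\Lambda_\ell)|\ell y\rangle\,,
\nonumber\\
n_z|\ell0\rangle=(\ell+1)b_\ell|\ell+1,0\rangle+\ell\,b_{\ell-1}|\ell-1,0\rangle\,,
\label{CG}
\end{eqnarray}
where $b_\ell^2=(\ell-1)(\ell+3)/[(\ell+1)^2(2\ell+1)(2\ell+3)]$ and $b_\ell\geq0$. We shall need
\begin{equation}
\Gamma_\ell\equiv g_\ell g_{\ell+1}b_\ell=\frac1{4\pi\,\ell(\ell+1)^2(\ell+2)}\qquad(\ell\geq2)\,.
\end{equation}

Equation (\ref{main}) says that $\Psi=\hat{\cal R}\psi$. The operator $\hat{\cal R}$ has the spheroidal harmonics as eigenfunctions and ${\cal R}_{\ell m}$ as eigenvalues. The vector $\psi$ represents the square bracket, which is a linear functional of $S$, and it can be evaluated in the spherical basis.

At $a=0$, the operator ${\cal L}_2$ takes the Wigner function $d^\ell_{m2}$ to $\sqrt{\Lambda_\ell-2}\,d^\ell_{m1}$, and ${\cal L}_1$ takes $d^\ell_{m1}$ to $\sqrt{\Lambda_\ell}\,d^\ell_{m0}$. The first-order change of ${\cal L}_1{\cal L}_2$ is $2a\omega\sin\theta\,{\cal L}_2$, which adds $-a_2$ to $\beta$. Hence
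\begin{equation}
\psi=\sum_\ell D_\ell g_\ell\left[|\ell0\rangle+\frac{2\omega(a_1-2a_2)}{\Lambda_\ell}\left(|\ell x\rangle+i|\ell y\rangle\right)\right]\,.
\end{equation}

The spheroidal operator is $J^2-4a_2\omega n_x+O(a_2^2)$, and $am$ is the eigenvalue of $a_2J_x$. Put ${\cal R}_\ell=\rho_\ell/D_\ell$. First-order perturbation theory shows that $\hat{\cal R}$ changes by $a_2J_x\rho'_\ell/D_\ell$ within each $\ell$. Between different $\ell$ it changes by
\begin{equation}
\langle\ell'|\delta\hat{\cal R}|\ell\rangle=-4a_2\omega\,
\frac{{\cal R}_{\ell'}-{\cal R}_\ell}{\Lambda_{\ell'}-\Lambda_\ell}\,\langle\ell'|n_x|\ell\rangle\,.
\end{equation}
Using (\ref{CG}), we obtain
\begin{eqnarray}
\fl
\Psi=\sum_\ell\left[g_\ell\rho_\ell|\ell0\rangle+\frac{g_\ell W_\ell}{\Lambda_\ell}|\ell x\rangle+y_\ell|\ell y\rangle\right]\,;
\qquad
W_\ell=2\omega(a_1-2a_2)\rho_\ell+a_2\Lambda_\ell\rho'_\ell\,,
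\nonumber\\
\fl
y_\ell=\frac{2i\omega(a_1-2a_2)g_\ell\rho_\ell}{\Lambda_\ell}
+\frac{2i\omega a_2}{\ell}\,({\cal R}_\ell-{\cal R}_{\ell-1})\,b_{\ell-1}D_{\ell-1}g_{\ell-1}
\nonumber\\
-\frac{2i\omega a_2}{\ell+1}\,({\cal R}_{\ell+1}-{\cal R}_\ell)\,b_\ell D_{\ell+1}g_{\ell+1}\,.
\label{Psi1}
\end{eqnarray}
The second term of $y_\ell$ is absent for $\ell=2$. In the time domain, the coefficients of $|\ell0\rangle$ and $|\ell y\rangle$ in $h$ are real, and that of $|\ell x\rangle$ is imaginary. Therefore the $|\ell0\rangle$ and $|\ell x\rangle$ terms have even parity, and the $|\ell y\rangle$ terms have odd parity.

There are two checks. First, the energy spectrum without spin is $dE_\ell/d\omega=(4E^2/\pi)(2\ell+1)|\rho_\ell|^2/D_\ell$, which has the known zero-frequency limit~\cite{Smarr,CL}. Second, setting $a_2=0$ and $\rho_\ell=(-1)^{\ell+1}$ in (\ref{Psi1}) gives
\begin{equation}
\Psi=-\frac1{8\pi}\left[1-\cos\theta+\omega a_1\sin\theta\,e^{i\phi}\right]\,.
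\end{equation}
Its plus-polarized part is proportional to $1-\cos\theta+i\omega a_1n_y$. This is also the pattern of the independent result (\ref{Cfinal}) for $v_2=0$ and $v_1\to-1$.

\subsection{Final recoil and antikick}

By (\ref{flux}) and Parseval's theorem, the recoil of the waveform (\ref{main}) is
\begin{equation}
P_i=-8E^2\int_{-\infty}^\infty d\omega\,\langle\Psi|n_i|\Psi\rangle\,.
\end{equation}
Reflection symmetry gives $P_x=0$. The other contributions are listed in Table~\ref{tab}.

\begin{table}
\caption{Mode contributions to the recoil for an ultrarelativistic head-on collision, through linear order in the spins.}
\label{tab}
\begin{center}
\begin{tabular}{l|c|c}
\hline
combination & direction & final kick\\
\hline
($\ell$, $m=0$, even) $\cdot$ ($\ell+1$, $m=0$, even) & $z$ & Eq.~(\ref{Pz})\\
($\ell$, $m=0$, even) $\cdot$ ($\ell$, $m=\pm1$, odd) & $y$ & sums to zero\\
($\ell$, $m=0$, even) $\cdot$ ($\ell\pm1$, $m=\pm1$, even) & $y$ & Eq.~(\ref{kick})\\
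\hline
\end{tabular}
\end{center}
\end{table}

We begin with the even-odd channel, which is responsible for (\ref{old}). Since $\langle\ell y|n_y|\ell0\rangle=1$, multipole $\ell$ contributes $2\,{\rm Re}(g_\ell\bar\rho_\ell y_\ell)$ to $\langle\Psi|n_y|\Psi\rangle$. All terms of $y_\ell$ proportional to $i\rho_\ell$ drop out of the real part, which leaves
\begin{equation}
\fl
2\,{\rm Re}(g_\ell\bar\rho_\ell y_\ell)=T_\ell-T_{\ell-1}\,,\qquad
T_\ell=\frac{4a_2\omega\,\Gamma_\ell}{\ell+1}\,{\rm Im}(\bar\rho_\ell\rho_{\ell+1})\,,\qquad T_1=0\,.
\end{equation}
The sum telescopes, and $|\rho_\ell|\leq1$ implies $T_\ell=O(\ell^{-5})$. Consequently
\begin{equation}
\left.\frac{dP_y}{d\omega}\right|_{\rm even\cdot odd}=0
\label{cancel}
\end{equation}
at every frequency and for both spins. Whatever momentum this channel delivers during the approach is returned later in full.

For $a_2=0$ the cancellation occurs in each multipole, and it can be followed in time. Let $h_\ell(u)$ be the coefficient of $|\ell0\rangle$ in $rh$. By (\ref{Psi1}), the coefficient of $|\ell y\rangle$ is $-2a_1\dot h_\ell/\Lambda_\ell$. The force in (\ref{flux}) is then a total derivative, and the momentum accumulated up to time $u$ is
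\begin{equation}
\left.P_y(u)\right|_{\rm even\cdot odd}=2a_1\sum_\ell\frac{\dot E_\ell(u)}{\ell(\ell+1)}\,,\qquad
\dot E_\ell=\frac{\dot h_\ell^2}{16\pi}\,.
\end{equation}
Each term follows the instantaneous luminosity $\dot E_\ell$ of its multipole. It has the sign of (\ref{old}) and dies away with the ringdown.

The final transverse kick comes entirely from the even parity modes. From (\ref{CG}) and (\ref{Psi1}),
\begin{equation}
\langle\Psi|n_y|\Psi\rangle=\sum_\ell\Gamma_\ell\,{\rm Im}\left(\bar\rho_\ell W_{\ell+1}+\bar W_\ell\rho_{\ell+1}\right)\,,
\end{equation}
which is even in $\omega$. Therefore
\begin{eqnarray}
\fl
P_y=-\frac{4E^2}{\pi}\int_0^\infty d\omega\sum_{\ell\geq2}\frac{1}{\ell(\ell+1)^2(\ell+2)}
\nonumber\\
\times\,{\rm Im}\left[4\omega(a_1-2a_2)\,\bar\rho_\ell\rho_{\ell+1}
+a_2\left(\Lambda_{\ell+1}\bar\rho_\ell\rho'_{\ell+1}+\Lambda_\ell\bar\rho'_\ell\rho_{\ell+1}\right)\right]\,.
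\label{kick}
\end{eqnarray}
The last line of (\ref{CG}) similarly gives
\begin{equation}
P_z=-\frac{8E^2}{\pi}\int_0^\infty d\omega\sum_{\ell\geq2}
\frac{{\rm Re}(\bar\rho_\ell\rho_{\ell+1})}{\ell(\ell+1)(\ell+2)}\,,
\label{Pz}
\end{equation}
which adds to the momentum $-E$ brought in by the particle. No integral over the orbit remains in either formula. The kick due to the particle's spin is fixed by the Schwarzschild reflection amplitudes alone.

\section{Discussion}

We have extended the head-on recoil of~\cite{NCLZ} in two directions. Equation (\ref{Py}) sums its velocity corrections to all orders at $O(G^3)$, for any mass ratio. Equations (\ref{main}) and (\ref{beta}) describe the full strong-field plunge of an ultrarelativistic spinning particle, and (\ref{kick}) gives the resulting kick.

In the second regime, the mechanism behind the slow-motion formula produces only a transient. The final kick is set by the interference of neighbouring even parity multipoles. This is an exact example of a large antikick, and it suggests separating the two channels in the simulations of~\cite{anti}. We have not derived the ratio 7.4 found there for equal masses.

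The results have definite limits. Equation (\ref{Py}) describes the approach, and has corrections of higher order in $G$. The strong-field results are of leading order in $E/M$ and first order in the particle's spin. The ultrarelativistic limit is taken mode by mode, and (\ref{cancel})--(\ref{Pz}) refer to the limiting waveform. We have not proved that this limit commutes with the sum over modes and frequencies. The reflection amplitudes are standard solutions of the homogeneous scattering problem, and we have not evaluated the integrals (\ref{kick}) and (\ref{Pz}) numerically.

Higher spin orders are accessible in both regimes. Equation (\ref{C1}) generates the weak-field waveform through fourth order in spin, and (\ref{split}) holds for any plunging offset. We have not found a closed form for $I_{\rm null}$ beyond second order, nor for the strong-field waveform at intermediate velocities.

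\end{document}
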